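# Linearly distributive coherence in the presence of units is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linearly distributive category is *coherent* if all formal diagrams of associators, unitors and distributors commute in it. Coherence is automatic without units, and also when the distributors are invertible, but it can fail in general. We show that no algorithm decides whether a given *finite* linearly distributive category is coherent. The problem is $\Pi^0_1$-complete, already for symmetric Grothendieck–Verdier categories whose hom-sets have at most two elements. In particular, no finite list of additional diagrams restores coherence. The proof attaches to each finite poset with signs a Grothendieck–Verdier category that is coherent exactly when the signed poset embeds in a groupoid.

## 1. Introduction

For a finite multiplication table, independence of bracketing is an infinite family of statements that can be verified in finite time: one inspects triples. Mac Lane's theorem [ML63] gives the same guarantee for a finite category with a tensor product, where one inspects pentagons and triangles. This article shows that, for categories with two unital tensor products, there is no finite test of any kind.

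### 1.1. Two tensor products

A *linearly distributive (LD) category* [CS97] has monoidal structures $(\otimes,1)$ and $(⅋,K)$, together with distributors

$$A\otimes(B⅋C)\to(A\otimes B)⅋C,\qquad (A⅋B)\otimes C\to A⅋(B\otimes C).$$

These satisfy pentagon and triangle axioms but need not be invertible. The main examples are Grothendieck–Verdier categories [BD13]. In the symmetric case we call them *$\ast$-autonomous* [Ba79]; they are the models of multiplicative linear logic.

Without units, every formal diagram commutes. This is proved by Došen and Petrić [DP04] and, together with a version for functors, by Demirdilek, Reiher and Schweigert [DRS26a]. The latter authors also prove coherence with units when the distributors are invertible [DRS26b].

### 1.2. The problem posed by units

In general, the counit of the adjunction $K\otimes-\dashv 1⅋-$ already produces a formal diagram that fails in a category of bimodules [DRS26a, §5.1]. Coherence is thus a property that some LD categories have and others lack. Which ones have it? Does it follow from finitely many further axioms?

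Earlier work on units concerns a different question: whether a *given diagram* commutes in *all categories*. That question is decidable [BCST96, Sc99, Hu12], and it is PSPACE-complete in the symmetric case [HH16]. The undecidability theorem of Dawson, Paré and Pronk [DPP03] is also of this type; it concerns equality after adjoints are freely added to an infinite category. We ask whether *all diagrams* commute in a *given finite category*.

### 1.3. A guiding example

Consider the poset with three levels $\{x_1,x_2\}<\{y_1,y_2\}<\{z_1,z_2\}$. Turn it into a category with two morphisms, labelled $+$ and $-$, for each inequality. Composition multiplies the labels, with one extra minus sign for the chain $x_1<y_1<z_1$.

Every morphism of this category is monic and epic. Nevertheless, it has no faithful functor to a groupoid. The eight maximal chains are the faces of an octahedron, and in a groupoid seven of the faces force the eighth to commute without the sign.

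Obstructions of this kind go back to Malcev [Ma39]; see [Jo08] for categories. We show that they can be expressed by formal diagrams with units.

### 1.4. Outline and main results

Section 2 fixes the terminology and introduces *signed posets*, of which the category above is an example. Section 3 constructs a finite $\ast$-autonomous category $\mathcal C_X$ from a signed poset $X$. Section 4 analyses its formal diagrams, and Section 5 draws the conclusions.

**Embedding Theorem** (Theorem 5.1). *The category $\mathcal C_X$ is coherent if and only if $X$ admits a faithful functor to a groupoid.*

**Undecidability Theorem** (Theorem 5.2). *Coherence of finite LD categories is $\Pi^0_1$-complete, and hence undecidable. This remains true for finite $\ast$-autonomous categories with at most two morphisms between any two objects.*

Both theorems remain valid if diagrams may also involve symmetries and duals, provided that one compares morphisms with the same Kelly–Mac Lane graph. Corollary 5.3 then rules out a finite axiomatisation of coherence.

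## 2. Preliminaries

### 2.1. Formal and canonical morphisms

From now on, LD categories have units. A category is *finite* if it has finitely many morphisms. A finite LD category is given by the tables of its operations and structural morphisms.

*Formulas* are built from variables, $1$ and $K$ by $\otimes$ and $⅋$. A *formal morphism* is a morphism of the free LD category on the variables. A *valuation* in an LD category $\mathcal C$ assigns objects to the variables, and thereby values to all formulas and formal morphisms.

**Definition 2.1.** An LD category is *coherent* if parallel formal morphisms have equal values under every valuation.

A $\ast$-autonomous category is a symmetric monoidal category with an object $K$, an anti-equivalence $\ast$, and natural bijections $\mathrm{Hom}(z\otimes z',K)\cong\mathrm{Hom}(z,z'^*)$. It is an LD category with $z⅋z'=(z^*\otimes z'^*)^*$ [CS97]. In this setting formulas may also contain dualised variables, and morphisms of the free $\ast$-autonomous category are called *canonical*. A formula is *balanced* if each of its variables occurs exactly twice, once plain and once dualised.

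**Definition 2.2** (cf. [KM71]). A $\ast$-autonomous category is *graph-coherent* if, for each balanced formula $C$, all canonical morphisms $1\to C$ have equal values under every valuation.

**Lemma 2.3.** *Graph-coherent categories are coherent.*

*Proof.* Formal morphisms preserve the left-to-right sequence of variables. Renaming variables by their positions, we see that every parallel pair is a substitution instance of a parallel pair $A\rightrightarrows B$ without repeated variables. Then $A^*⅋B$ is balanced, and the two morphisms are determined by their transposes $1\to A^*⅋B$. ∎

We use two standard results.

**Cut elimination** [Gi87, Se89]. If there is a canonical morphism $1\to C$, then $\vdash C$ is derivable by the following rules on unordered lists, where $\xi$ is a variable:

$$\vdash\xi^*,\xi\qquad \vdash 1\qquad \frac{\vdash\Delta}{\vdash\Delta,K}\qquad\frac{\vdash\Delta,A,B}{\vdash\Delta,A⅋B}\qquad\frac{\vdash\Delta,A\quad\ \vdash\Delta',B}{\vdash\Delta,\Delta',A\otimes B}.$$

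**The Chu construction** [Ba79, Appendix]. Let $\mathcal P$ be symmetric monoidal closed with pullbacks, and let $D\in\mathcal P$. The pairs $(P,P')$ equipped with a pairing $P\otimes P'\to D$ form a $\ast$-autonomous category. A morphism $(P,P')\to(Q,Q')$ consists of maps $P\to Q$ and $Q'\to P'$ compatible with the pairings. Duality exchanges the components, the unit is $(1,D)$, and

$$(P,P')\otimes(Q,Q')=\bigl(P\otimes Q,\ [P,Q']\times_{[P\otimes Q,D]}[Q,P']\bigr).\tag{2.1}$$

### 2.2. Signed posets

In any category, we write $x\le y$ if there is a morphism $x\to y$.

**Definition 2.4.** Let $E$ be a subgroup of $\{\pm1\}$. An *$E$-category* is a category with a free transitive $E$-action on each non-empty hom-set, such that composition is equivariant in each argument. A *signed poset* is a finite skeletal $\{\pm1\}$-category. It is *embeddable* if it has a faithful functor to a groupoid, or equivalently to a group.

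For trivial $E$, an $E$-category is a preorder. In a signed poset, all morphisms are monic and epic, and the endomorphisms are $\pm\mathrm{id}$.

The link between embeddability and word problems is due to Evans [Ev53]. The HNN extension in the next proof is a device also used by Slofstra [Sl20].

**Proposition 2.5.** *From a finite presentation of a group $G$ and a word $u$ in its generators, one can compute a signed poset that is embeddable if and only if $u\ne1$ in $G$.*

*Proof.* Add two generators $s,t$ and the relator $r=tvt^{-1}v^{-1}$, where $v=usu^{-1}s^{-1}$. Triangulate the resulting presentation complex so that some closed triangle lies in the interior of the cell of $r$. In the face poset, fix a three-element chain $\tau$ ending at that triangle.

Let $X$ have the faces as objects and morphisms $\pm h_{xy}$ for $x\le y$, with $h_{xx}=\mathrm{id}$. Set $h_{yz}h_{xy}=-h_{xz}$ if $(x,y,z)=\tau$, and $h_{yz}h_{xy}=h_{xz}$ otherwise. Composition is associative because there is no four-element chain.

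The category $X$ is embeddable if and only if it maps faithfully to its universal groupoid. As $X$ is connected, this means that the class $c$ of $-\mathrm{id}$ in a vertex group $\Gamma$ is non-trivial.

Let $Z$ be the order complex of the face poset, that is, the barycentric subdivision. The group $\Gamma$ is obtained from $\pi_1(Z^{(1)})\times\langle c\mid c^2\rangle$ by equating the boundary of $\tau$ with $c$, and the boundaries of all other triangles with $1$. Removing the open triangle $\tau$ from $Z$ punctures the cell of $r$. Hence

$$\Gamma\cong\bigl((G*\langle s\rangle*\langle t\rangle)\times\langle c\mid c^2\rangle\bigr)\big/\,(tvt^{-1}=vc).$$

If $u=1$, then $v=1$, so $c=1$. If $u\neq1$, then $v$ has infinite order in $G*\langle s\rangle$. In that case $\Gamma$ is the HNN extension of $(G*\langle s\rangle)\times\langle c\rangle$ along the automorphism $v\mapsto vc$, $c\mapsto c$ of $\langle v,c\rangle\cong\mathbb Z\times\mathbb Z/2$. The base of an HNN extension embeds, so $c\ne1$. ∎

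## 3. A finite $\ast$-autonomous category

The category $\mathcal C_X$ is glued from two pieces. The first is a poset in which the units generate many distinct objects. The second is a closed category on which these objects act as prescribed functors.

Fix $n\geq2$ and put $\Sigma=(\mathbb Z/n)\smallsetminus\{0\}$. We call a symmetric monoidal category *commutative* if its associators, unitors and symmetries are identities.

### 3.1. A poset containing the units

Let $Q$ have two elements $g_d<m_d$ of each degree $d\in\mathbb Z/n$, and no other strict inequalities. Make $Q$ a commutative ordered monoid with unit $m_0$, in which the product of any two other elements, of degrees $d$ and $e$, is $g_{d+e}$.

We apply a graded form of the Chu construction. Let $\mathcal M\subseteq Q\times Q^{\mathrm{op}}$ be the poset of pairs $(q,r)$ with $\deg q+\deg r=1$. Put

$$(q,r)^*=(r,q),\qquad 1=(m_0,m_1),\qquad K=1^*,\qquad(q,r)\otimes(q',r')=(qq',s),$$

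where $s$ is the greatest element of degree $1-\deg(qq')$ with $sq\le r'$ and $sq'\le r$. It exists because the smaller of the two elements of that degree always qualifies.

**Lemma 3.1.** *The poset $\mathcal M$ is a commutative $\ast$-autonomous category. For each $a\in\Sigma$ there are variable-free formulas $C_a,C'_a$ and formal morphisms*

$$1\to C'_a⅋C_a,\qquad C_a\otimes C'_a\to K,$$

*such that the values of $C_a$ and $C_a'$ in $\mathcal M$ are mutually dual, and the value of $C_a$ has first component $m_a$.*

*Proof.* The product is monotone, commutative and unital. Under either bracketing, the second component of a triple product is the greatest $s$ with $sq'q''\le r$, $sqq''\le r'$ and $sqq'\le r''$. This proves associativity. Moreover, $(q,r)\otimes(q',r')\le K$ holds exactly when $q\le r'$ and $q'\le r$, that is, when $(q,r)\le(q',r')^*$.

Set $B_1=1$, $B'_1=K$, $B_{j+1}=B_j⅋1$ and $B'_{j+1}=K\otimes B'_j$. For $j=1$, unitors give formal morphisms $1\to B'_j⅋B_j$ and $B_j\otimes B_j'\to K$. Inductively, we obtain

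$$1\cong(K\otimes1)⅋1\to(K\otimes(B_j'⅋B_j))⅋1\to B'_{j+1}⅋B_{j+1},$$

$$B_{j+1}\otimes B'_{j+1}\to(B_j⅋(1\otimes K))\otimes B_j'\cong B_j\otimes B_j'\to K.$$

The value of $B_j'$ is $K^{\otimes j}$, whose second component is $m_{1-j}$ by induction. The value of $B_j$ is its dual. Take $C_a=B_j$ and $C_a'=B_j'$, where $1-j\equiv a \pmod n$. ∎

### 3.2. A closed category of operators

For an $E$-category $Y$, let $\widehat Y$ be obtained by freely adjoining an initial object $\bot$ and a terminal object $\top$.

**Definition 3.2.** An *operator system* is a small $E$-category $Y$ with functors $F_a\colon\widehat Y\to\widehat Y$, for $a\in\Sigma$. We require that $F_a\top=\top$, that $F_ay=\bot$ exactly when $y=\bot$, and that $F_a$ is equivariant on the morphisms it sends into $Y$. In addition:

- **(O1)** For $a\in\Sigma$ and $y'\in Y$, the set $\{y\in Y: F_ay\le y'\}$ is empty or has a greatest element.
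- **(O2)** For $y,y'\in Y$, there is at most one $a$ with $F_ay\le y'$.

**Construction 3.3.** Given an operator system, regard the sets $\{1\}$ and $\Sigma$ as $E$-categories without morphisms between distinct objects. Let $\mathcal V$ consist of five *layers*

$$\mathcal V_0=\widehat{\{1\}},\quad\mathcal V_1=\widehat Y,\quad\mathcal V_2=\widehat\Sigma,\quad\mathcal V_3=\widehat Y,\quad\mathcal V_4=\{o\},$$

where $o$ has only the identity endomorphism. For $i>j$, add exactly one morphism from each object of $\mathcal V_i$ to each object of $\mathcal V_j$. Thus $o$ is initial, and the top object $\top_0$ of $\mathcal V_0$ is terminal.

An object is *proper* if it is neither $o$ nor the $\bot$ or $\top$ of a layer. A morphism is *proper* if its source and target are proper and lie in the same layer. An improper morphism is determined by its source and target.

For $U\in\mathcal V_i$ and $V\in\mathcal V_j$, put $U\otimes V=o$ if $i+j\ge4$. Otherwise, $U\otimes V=V\otimes U$ is the object of $\mathcal V_{i+j}$ given by the first applicable rule:

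1. It is $\bot$ if one factor is $\bot$, or if $i=j=1$.
2. It is $\top$ if one factor is $\top$.
3. We have $1\otimes V=V$, and $a\otimes y=F_ay$ for $a\in\Sigma$ and $y\in Y\subset\mathcal V_1$.

This operation is monotone, so the tensor product of two morphisms is forced unless it is to be proper. In that case both factors are proper. One of them lies in $\mathcal V_0$ or $\mathcal V_2$ and is a sign $e\in E$. We put $e\otimes h=eh$ or $e\otimes h=eF_a(h)$, respectively.

**Lemma 3.4.** *The category $\mathcal V$ is commutative monoidal and closed. Writing $\multimap$ for its internal hom:*

*(i) If $U\otimes V$ or $U\multimap V$ is proper, then so are $U$ and $V$.*

*(ii) A morphism $V\to(U\multimap W)$ is proper if and only if its transpose $U\otimes V\to W$ is.*

*Proof.* Associativity on objects follows from the rules, since a triple of layer indices with sum at most $3$ contains a zero or equals $(1,1,1)$. Equations between morphisms need checking only when both sides are proper. Factors of a proper composite or tensor product are proper, so these equations follow from the functoriality and equivariance of the $F_a$.

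Let $U\in\mathcal V_i$ and $W\in\mathcal V_k$. We find a greatest object $H$ with $U\otimes H\le W$. If $k<i$, it is $\top_0$. If $k=4$, it is the greatest object of $\mathcal V_{4-i}$. Otherwise it lies in the layer $j=k-i$ and is given by the first applicable rule:

- (a) $H=\top$ if $U=\bot$, or $W=\top$, or $i=j=1$.
- (b) $H=\bot$ if $U=\top$ or $W=\bot$.
- (c) $H$ is a greatest proper $V\in\mathcal V_j$ with $U\otimes V\le W$, or $\bot$ if no proper $V$ qualifies.

Rule (c) makes sense trivially if $i=0$ or $j=0$, by (O1) if $(i,j)=(2,1)$, and by (O2) if $(i,j)=(1,2)$.

Put $U\multimap W=H$. Then (i) holds by inspection. For $V\le H$, morphisms $V\to H$ are proper exactly when rule (c) applies and $V$ is a proper object of $\mathcal V_j$. The same condition characterises when morphisms $U\otimes V\to W$ are proper.

Choose *any* morphism $U\otimes H\to W$ as the evaluation. The induced map $\mathcal V(V,H)\to\mathcal V(U\otimes V,W)$ is a map between empty sets, a map between singletons, or an equivariant map of $E$-torsors. It is therefore bijective, which proves closedness and (ii). ∎

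Define $\sigma\colon\mathcal M\to\mathcal V$ by

$$\sigma(m_0,r)=1,\qquad\sigma(m_a,r)=a\ \ (a\in\Sigma),\qquad\sigma(g_d,r)=o.\tag{3.1}$$

Each inequality is sent to an identity or to the unique morphism out of $o$. The functor $\sigma$ is strict monoidal, because $o$ is absorbing and $a\otimes b=o$ for $a,b\in\Sigma$.

### 3.3. Adding duals

The next construction is a categorical variant of Meyer's reflection of a residuated structure; see [GR04]. Chu constructions on presheaves are used for a related purpose by Hyland [Hy02].

**Lemma 3.5.** *Let $\mathcal V$ be a small commutative monoidal closed category with terminal object $\top_0$, and let $\sigma\colon\mathcal M\to\mathcal V$ be strict monoidal. Extend $\sigma$ to $\mathcal V$ by the identity. There is a $\ast$-autonomous category $\mathcal C(\mathcal V,\sigma)$ with objects $\mathcal M\sqcup\mathcal V\sqcup\mathcal V^*$ such that:*

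*(i) $\mathcal M$ is a full $\ast$-autonomous subcategory.*

*(ii) For $w\in\mathcal M\sqcup\mathcal V$ and $U,V\in\mathcal V$,*

$$w\otimes V=\sigma w\otimes V,\qquad w\otimes V^*=(\sigma w\multimap V)^*,\qquad U^*\otimes V^*=\top_0^*.$$

*(iii) $\mathrm{Hom}(w,V)=\mathcal V(\sigma w,V)$, the set $\mathrm{Hom}(U^*,V)$ is a singleton, and $\mathrm{Hom}(w,V^*)$ is empty.*

*(iv) Suppose that $\pi\colon\mathcal V'\to\mathcal V$ is strict monoidal, preserves internal homs and the terminal object, and satisfies $\pi\sigma'=\sigma$. Then it extends to a functor $\mathcal C(\mathcal V',\sigma')\to\mathcal C(\mathcal V,\sigma)$ that preserves the $\ast$-autonomous structure up to coherent isomorphism.*

*Proof.* Let $\mathcal W$ contain $\mathcal M$ and $\mathcal V$ as disjoint full subcategories, with $\mathcal W(c,V)=\mathcal V(\sigma c,V)$ and no morphisms from $\mathcal V$ to $\mathcal M$. It is commutative monoidal with $c\otimes V=\sigma c\otimes V$, and $\top_0$ is still terminal.

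Equip the presheaves on $\mathcal W$ with Day convolution [Da70], and identify objects with representable presheaves. We have $[w,P]=P(w\otimes-)$. Consequently,

$$[w,\varnothing]=\varnothing,\quad[\varnothing,P]\cong\top_0,\quad[w,V]\cong\sigma w\multimap V,\quad[c,c']\cong(c\otimes c'^*)^*$$

for $c,c'\in\mathcal M$.

In the Chu construction with $D=K$, take the full subcategory on the pairs $(c,c^*)$, $(V,\varnothing)$ and $(\varnothing,V)$. Denote these objects by $c$, $V$ and $V^*$. Their pairings are unique because $K$ is subterminal. Substitution into (2.1) gives the product of $\mathcal M$ and the formulas in (ii), up to isomorphism. Thus the subcategory is closed under the $\ast$-autonomous operations, and we transport the structure along these isomorphisms. The Yoneda lemma gives the hom-sets in (i) and (iii).

For (iv), extend $\pi$ to $\mathcal W'\to\mathcal W$. Left Kan extension along it is strong symmetric monoidal and preserves representables, $\varnothing$ and $K$. Applying it to both components of a Chu pair gives a functor that commutes with duality. This functor is lax monoidal through the comparison maps for internal homs and pullbacks. By the displayed formulas and the hypotheses on $\pi$, these maps are invertible on our objects. ∎

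**Construction 3.6.** Let $X$ be a signed poset and put $n=|\mathrm{Ob}X|+2$. Identify $\Sigma$ with $\mathrm{Ob}X\sqcup\{\iota\}$, and choose a morphism $h_{xz}\colon x\to z$ for each $x\le z$.

For $z\in X$, define a functor $T_z$ on the objects $x\le z$ by $T_zx=z$. On a morphism $h\colon x\to x'$, it is determined by

$$T_z(h)\,h_{xz}=h_{x'z}\,h.\tag{3.2}$$

Let $T_\iota=\mathrm{id}_X$. Let $Y=X\times\mathbb Z/n$ be the disjoint union of $n$ copies of $X$, and set

$$F_a(x,d)=\begin{cases}(T_ax,\,d+a)&\text{if $T_ax$ is defined,}\\ \top&\text{otherwise.}\end{cases}$$

The second coordinate ensures (O2). For $y'=(y,d)$, the greatest element in (O1) is $(y,d-a)$ if $a=\iota$. If $a=z$, it is $(z,d-a)$ when $z\le y$, and the set is empty otherwise.

Thus $Y$ is an operator system. We define $\mathcal C_X=\mathcal C(\mathcal V,\sigma)$, using Construction 3.3 and (3.1).

The category $\mathcal C_X$ is finite, and its hom-sets have at most two elements. Its tables are computable from $X$, since all presheaves involved are finite.

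## 4. Formal diagrams in $\mathcal C_X$

### 4.1. From coherence to an embedding

A *context* is a formula without duals whose only variable $\xi$ occurs exactly once. Contexts compose by substitution, with identity $\xi$. In an LD category $\mathcal C$, they define endofunctors, and formal morphisms between them define natural transformations.

Form a category with the objects of $\mathcal C$ whose morphisms $x\to y$ are pairs $(w,\theta)$, where $w$ is a context and $\theta\colon w(x)\to y$ is an isomorphism. Composition is

$$(v,\vartheta)\circ(w,\theta)=(vw,\ \vartheta\circ v(\theta)).$$

For parallel pairs, write $(w,\theta)\rightsquigarrow(w',\theta')$ if $\theta=\theta'\circ f_x$ for some formal $f\colon w\to w'$. By naturality, $p\rightsquigarrow p'$ and $q\rightsquigarrow q'$ imply $q\circ p\rightsquigarrow q'\circ p'$. Let $\mathcal G$ be the quotient by the equivalence relation generated by $\rightsquigarrow$, and write $[w,\theta]$ for its morphisms.

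The following lemma converts a zigzag of any length into a single parallel pair.

**Lemma 4.1.** *If $\mathcal C$ is coherent and $\theta$ is an automorphism of $x$ with $[\xi,\theta]=[\xi,\mathrm{id}]$, then $\theta=\mathrm{id}$.*

*Proof.* There is a sequence $p_0,\dots,p_{2k}$ from $(\xi,\mathrm{id})$ to $(\xi,\theta)$ with $p_{2i}\rightsquigarrow p_{2i\pm1}$ wherever these terms exist. Write

$$(W,\Theta)=p_{2k-2}\circ\dots\circ p_4\circ p_2,\qquad(W',\Theta')=p_{2k-1}\circ\dots\circ p_3\circ p_1.$$

Composing the relations $p_{2i}\rightsquigarrow p_{2i+1}$ gives $(W,\Theta)\rightsquigarrow(W',\Theta')$. Composing the relations $p_{2i}\rightsquigarrow p_{2i-1}$ gives $(W,\theta\Theta)\rightsquigarrow(W',\Theta')$. Hence $\Theta=\Theta'f_x$ and $\theta\Theta=\Theta'g_x$ for two formal morphisms $f,g\colon W\to W'$. Coherence gives $f_x=g_x$, so $\theta=\mathrm{id}$. ∎

**Proposition 4.2.** *If $\mathcal C_X$ is coherent, then $X$ is embeddable.*

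*Proof.* Identify $X$ with the full subcategory $X\times\{0\}\subset\mathcal V_1$. No other object of $\mathcal C_X$ is isomorphic to an object of $X$.

Consider the contexts $L_a=C_a\otimes\xi$ and $R_a=C_a'⅋\xi$. Lemma 3.1 and the distributors provide formal morphisms $\xi\to R_aL_a$ and $L_aR_a\to\xi$. By Lemma 3.5, these contexts act on objects of $\mathcal V$ as $a\otimes-$ and $a\multimap-$. Put

$$P_a=R_aL_a,\qquad N_x=R_\iota L_xR_xL_\iota.$$

There are formal morphisms $\eta\colon\xi\to P_a$ and $N_x\to P_\iota$. Construction 3.6 gives

$$P_\iota(x)=x,\qquad P_z(x)=z,\qquad N_x(z)=x\qquad\text{for }x\le z.\tag{4.1}$$

We construct a faithful functor $J\colon X\to\mathcal G$ with invertible values.

***Definition of $J$.*** Say that $(w,\theta)$ *presents* $h\colon x\to z$ if $h=\theta k_x$ for some formal $k\colon\xi\to w$. By (4.1), there is a unique automorphism $\theta_h$ of $z$ with $h=\theta_h\eta_x$. Thus $(P_z,\theta_h)$ presents $h$.

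Let $(w,\theta)$ be any other presentation, with formal morphism $k$. Then $w(x)=z=P_zw(x)$, so there is an automorphism $\Theta$ of $z$ with

$$h=\Theta\,\eta_{w(x)}\,k_x=\Theta\,P_z(k_x)\,\eta_x.$$

Cancellation in $X$ gives $\theta=\Theta\eta_{w(x)}$ and $\theta_h=\Theta P_z(k_x)$. Both presentations are therefore related by $\rightsquigarrow$ to $(P_zw,\Theta)$. Let $J(h)$ be the common class of all presentations of $h$.

By naturality, a composite of presentations presents the composite. Also $(\xi,\theta)$ presents any automorphism $\theta$. Hence $J$ is a functor with $J(\theta)=[\xi,\theta]$.

***Invertibility.*** Let $h\colon x\to z$, and consider the zigzags of formal morphisms

$$N_xP_z\leftarrow N_x\to P_\iota\leftarrow\xi,\qquad P_zN_x\to P_zP_\iota\leftarrow P_z\leftarrow\xi.$$

By (4.1), every context in the first zigzag fixes $x$, and every context in the second fixes $z$. The components at $x$ and $z$, respectively, are thus automorphisms. It follows that both composites of $J(h)$ with $[N_x,\mathrm{id}]\colon z\to x$ have the form $[\xi,\theta]$ for an automorphism $\theta$. They are invertible, and so is $J(h)$.

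***Faithfulness.*** If $J(h)=J(-h)$, cancelling $J(h)$ gives $[\xi,-\mathrm{id}]=[\xi,\mathrm{id}]$. This contradicts Lemma 4.1. ∎

### 4.2. From an embedding to coherence

In this subsection, fix a faithful functor $J\colon X\to\Gamma$ to a group. We pass to a cover of $X$ on which the signs disappear, and show that each relevant valuation lifts well enough to determine the value of a canonical morphism.

Let $\widetilde Y$ be the preorder with objects $(x,d,g)\in\mathrm{Ob}X\times\mathbb Z/n\times\Gamma$, in which

$$(x,d,g)\le(y,d,J(h)g)\qquad\text{for }h\colon x\to y.$$

Since $J$ is faithful, each inequality determines $h$. This defines a functor $p\colon\widetilde Y\to Y$. Put

$$\widetilde F_\iota(x,d,g)=(x,d+\iota,g),\qquad\widetilde F_z(x,d,g)=(z,d+z,J(h_{xz})g)\quad(x\le z),$$

and let $\widetilde F_z$ send the remaining objects of $\widetilde Y$ to $\top$. By (3.2), these are functors lying over the $F_a$.

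They form an operator system with trivial $E$. Condition (O2) is inherited from $Y$, and (O1) is clear for $\iota$. For $a=z$ and $y'=(y,d,g)$, the set in (O1) is empty unless there is a morphism $k\colon z\to y$. In that case, $(z,d-z,J(k)^{-1}g)$ is a greatest element.

Let $\widetilde{\mathcal V}$ be the resulting closed category, which is a preorder. The projection $p$ sends its proper objects and proper morphisms to those of $\mathcal V$, respecting proper composites and proper tensor products. Right multiplication on the third coordinate defines an action of $\Gamma$ on $\widetilde{\mathcal V}$ by strict monoidal automorphisms, which leaves $p$ unchanged.

**Lemma 4.3.** *Let $\tilde U,\tilde V$ be proper objects lying over $U,V$.*

*(i) The product $\tilde U\otimes\tilde V$ is proper if and only if $U\otimes V$ is, and then it lies over $U\otimes V$.*

*(ii) If $\tilde U\multimap\tilde V$ is proper, it lies over $U\multimap V$.*

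*(iii) If $U\multimap V$ is proper, then $\tilde U\multimap\tilde V\gamma$ is proper for some $\gamma\in\Gamma$.*

*Proof.* Part (i) holds because $\widetilde F_a$ lies over $F_a$. For the other parts, we go through rule (c) in the proof of Lemma 3.4. Internal homs out of $1$, and between objects of $\Sigma$, are immediate. The case $a\multimap y$ was computed above.

In the remaining cases, $U$ and $V$ are objects of $Y$. The internal hom is $1$ if they lie in the same layer and $U\le V$. It is $a$ if $U\in\mathcal V_1$, $V\in\mathcal V_3$ and $F_aU\le V$. Otherwise it is improper. Such an inequality in $\widetilde Y$ projects to $Y$. Conversely, an inequality in $Y$ lifts after translating its right-hand side, since $\Gamma$ acts transitively on the fibres of $p$. ∎

**Construction 4.4.** An object of $\mathcal V^\natural$ is a pair $(U,\tilde U)\in\mathcal V\times\widetilde{\mathcal V}$ of objects with the same layer index, such that $U=p\tilde U$ whenever $\tilde U$ is proper. A morphism is a pair $(h,\tilde h)$ such that $h=p\tilde h$ whenever $\tilde h$ is proper.

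**Lemma 4.5.** *The category $\mathcal V^\natural$ is commutative monoidal and closed, with tensor products, internal homs and terminal object formed componentwise.*

*Proof.* Factors of a proper composite or tensor product are proper, so $\mathcal V^\natural$ is a monoidal subcategory of $\mathcal V\times\widetilde{\mathcal V}$. Its terminal object is $(\top_0,\top_0)$.

By Lemma 4.3(ii), the pair $(U\multimap W,\tilde U\multimap\tilde W)$ is an object of $\mathcal V^\natural$. If the evaluation in $\widetilde{\mathcal V}$ is proper, use its projection as the evaluation in $\mathcal V$. Otherwise choose any evaluation. The proof of Lemma 3.4 permits these choices.

By Lemma 3.4(ii), the condition $h=p\tilde h$ is imposed on a morphism exactly when it is imposed on its transpose. When it is imposed, our choice of evaluation matches the two prescribed morphisms. Transposition therefore restricts to a bijection in $\mathcal V^\natural$. ∎

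Apply (3.1) in both components to obtain $\sigma^\natural$, and put $\mathcal C^\natural=\mathcal C(\mathcal V^\natural,\sigma^\natural)$. Lemma 3.5(iv) yields a structure-preserving functor $\pi\colon\mathcal C^\natural\to\mathcal C_X$. It also shows that each $\gamma\in\Gamma$ induces a structure-preserving functor $z\mapsto z\gamma$ of $\mathcal C^\natural$, with $\pi(z\gamma)=\pi z$.

Call an object of $\mathcal C_X$ *proper* if it lies in $\mathcal M$, or equals $V$ or $V^*$ for a proper $V\in\mathcal V$. The objects of $\mathcal C^\natural$ with proper image are of three kinds:

| Object | *low* | *exact* | *high* |
|---|---|---|---|
| $c\in\mathcal M$ | never | always | never |
| $(U,\tilde U)$ | $\tilde U=\bot$ | $\tilde U$ proper | $\tilde U=\top$ |
| $(U,\tilde U)^*$ | $\tilde U=\top$ | $\tilde U$ proper | $\tilde U=\bot$ |

These properties are invariant under isomorphisms and under $\Gamma$. Every proper object of $\mathcal C_X$ has an exact lift.

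**Lemma 4.6.** *Let $z,z'\in\mathcal C^\natural$ be such that $\pi(z\otimes z')$ is proper.*

*(i) Both $\pi z$ and $\pi z'$ are proper.*

*(ii) The product $z\otimes z'$ is low if and only if $z$ or $z'$ is low.*

*(iii) If $z$ and $z'$ are exact, then $z\otimes z'\gamma$ is exact for some $\gamma\in\Gamma$.*

*Dually, (i) and (ii) hold for $⅋$, with “high” in place of “low”.*

*Proof.* The claims are trivial if both objects lie in $\mathcal M$. They cannot both lie in $(\mathcal V^\natural)^*$, because $\top_0^*$ is improper. Exchanging the factors only replaces $\gamma$ by $\gamma^{-1}$. So we may assume that the product is $\sigma^\natural w\otimes V$ or $(\sigma^\natural w\multimap V)^*$.

By Lemma 3.4(i), the images of $\sigma^\natural w$ and $V$ in $\mathcal V$ are proper. This gives (i), and shows that $\sigma^\natural w$ is exact when $w\in\mathcal M$.

As the image of the product is proper, the layer indices involved satisfy $i+j\le3$ and $(i,j)\neq(1,1)$. Part (ii) now follows from rule 1 of Construction 3.3 and rule (a) in the proof of Lemma 3.4. Part (iii) follows from Lemma 4.3(i) and (iii). ∎

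**Proposition 4.7.** *If $X$ is embeddable, then $\mathcal C_X$ is graph-coherent.*

*Proof.* Suppose that $C$ is balanced and that two canonical morphisms $f,g\colon1\to C$ have different values under some valuation. By Lemma 3.5, the only object of $\mathcal C_X$ receiving two morphisms from the unit is $1\in\mathcal V_0$. This is therefore the value of $C$. By Lemma 3.4(i) and Lemma 3.5(ii), all subformulas of $C$ have proper values.

Fix a cut-free derivation of $\vdash C$. We prove the following by induction on the derivation:

> For each list $\vdash\Delta$ in the derivation, the valuation of its variables lifts to $\mathcal C^\natural$ in such a way that no member of $\Delta$ is high.

***Base cases.*** For $\vdash\xi^*,\xi$, choose an exact lift of the value of $\xi$. The unit $1$ is exact.

***Inductive step.*** The rule for $K$ adds an exact object. The rule for $⅋$ is covered by the dual of Lemma 4.6(ii).

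Consider the rule for $\otimes$, with premises $\vdash\Delta,A$ and $\vdash\Delta',B$. Since $C$ is balanced, each variable belongs to exactly one axiom. The two premises therefore have *disjoint* sets of variables, and their lifts can be combined.

If $A$ or $B$ is low, then $A\otimes B$ is low. Otherwise both are exact. Choose $\gamma$ as in Lemma 4.6(iii), and translate all variables of the second premise by $\gamma$. This makes $A\otimes B$ exact and makes no member of $\Delta'$ high. The induction is complete.

We obtain a lifted valuation under which $C$ has value $(1,S)$, with $S\in\widetilde{\mathcal V}_0$ and $S\ne\top$. The value of $f$ shows that $1\le S$, so $S=1$. By Construction 4.4 and Lemma 3.5(iii), there is exactly one morphism from the unit of $\mathcal C^\natural$ to $(1,1)$. Hence $f$ and $g$ have the same value in $\mathcal C^\natural$. Applying $\pi$ shows that they have the same value in $\mathcal C_X$, a contradiction. ∎

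## 5. The embedding and undecidability theorems

**Theorem 5.1.** *For a signed poset $X$, the following are equivalent:*

*(i) $X$ is embeddable.*

*(ii) $\mathcal C_X$ is graph-coherent.*

*(iii) $\mathcal C_X$ is coherent.*

*Proof.* Proposition 4.7 gives (i)⇒(ii), Lemma 2.3 gives (ii)⇒(iii), and Proposition 4.2 gives (iii)⇒(i). ∎

For the octahedron of Subsection 1.3, this yields an incoherent $\ast$-autonomous category with $258$ objects.

**Theorem 5.2.** *Deciding whether a finite LD category is coherent is $\Pi^0_1$-complete. Both coherence and graph-coherence are $\Pi^0_1$-complete for finite $\ast$-autonomous categories whose hom-sets have at most two elements.*

*Proof.* One can enumerate all parallel pairs of terms denoting formal morphisms, and evaluate each pair under its finitely many valuations. Thus incoherence is recursively enumerable. The same argument applies to canonical morphisms into balanced formulas.

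The uniform word problem for finitely presented groups is $\Sigma^0_1$-complete [No55, Bo59]. Given a presentation of $G$ and a word $u$, compute $X$ by Proposition 2.5 and $\mathcal C_X$ by Construction 3.6. By Theorem 5.1, each of the two coherence properties holds for $\mathcal C_X$ exactly when $u\ne1$ in $G$. ∎

**Corollary 5.3.**

*(i) For every finite set of parallel pairs of formal morphisms, there is an incoherent finite $\ast$-autonomous category in which each of these pairs agrees under every valuation.*

*(ii) No first-order sentence characterises the coherent categories among the finite LD categories.*

*(iii) The size of a smallest non-commuting formal diagram in an incoherent finite LD category is not bounded by a computable function of the number of morphisms.*

*Proof.* Whether finitely many pairs agree under all valuations is decidable in a finite category. So is the truth of a first-order sentence. Up to renaming variables, there are only finitely many pairs of terms of a given size. The failure of any of the three statements would therefore contradict Theorem 5.2. ∎

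**Remark 5.4.** The diagram from [DRS26a, §5.1] commutes in every finite LD category, by the folklore fact that comonads on finite categories are idempotent. Indeed, let $(G,\varepsilon)$ be such a comonad. The simplicial set $\mathrm{Hom}(G^2x,G^{\bullet+1}x)$ has boundedly many simplices in each dimension, whereas a non-degenerate edge has $k$ distinct degeneracies in dimension $k$. So the edge $\mathrm{id}_{G^2x}$ is degenerate, and its faces $G\varepsilon_x$ and $\varepsilon_{Gx}$ agree. The obstructions found here are thus not consequences of that one.

**Remark 5.5.** Linearising the hom-sets of $\mathcal C_X$ over a field does not affect coherence. Undecidability therefore persists for linear Grothendieck–Verdier categories with finitely many objects and hom-spaces of dimension at most two. Our argument does not settle whether coherence is decidable for the category of all finite-dimensional bimodules over a given finite-dimensional algebra.
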